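\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend]{algorithm2e}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cD}{\mathcal{D}}

\title{Streaming Network Design, One Exchange at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of both main results of Chekuri, Jain, Mahabadi and Vakilian on network design in single-pass insertion-only streams. The space bounds are theirs, and the approximation ratios are equal or better.
\begin{itemize}
\item For the Survivable Network Design problem (SNDP) with maximum requirement $k$, we exchange the discarded edges of an optimal solution one at a time. For vertex connectivity this gives ratio $2t\min\{k,\beta\}$ in $\tilde O(k^{1-1/t}n^{1+1/t})$ space, where $\beta$ is the integrality gap of the cut LP. For edge and element connectivity it gives ratio $2t$ in place of $8t$, with no use of linear programming or iterated rounding.
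\item For vertex-connectivity augmentation in the link-arrival model, one argument based on Menger's theorem gives ratio $3+\eps$ for $k=1$ and $5+\eps$ for $k=2$. The earlier proof for $k=2$ used SPQR trees and gave $7+\eps$.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of SNDP consists of a simple $n$-vertex graph $G=(V,E)$, edge weights $w$, and integer requirements $r(uv)$ with maximum $k$. We seek a cheapest subgraph that has $r(uv)$ disjoint $uv$-paths for all $u,v$. The paths are edge-disjoint in EC-SNDP and internally vertex-disjoint in VC-SNDP. Element connectivity (ELC-SNDP, defined in Section~\ref{sec:prelim}) lies between the two. Two special cases of VC-SNDP have their own names.
\begin{itemize}
\item \emph{$k$-VCSS:} every requirement equals $k$.
\item \emph{$k$-VC-CAP:} a $k$-vertex-connected graph is free, and further edges, called \emph{links}, are bought to make it $(k+1)$-vertex-connected.
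\end{itemize}
A streaming algorithm sees each edge once and can keep only a few. For augmentation, the free graph is either part of the stream (\emph{fully streaming}) or is available from the start and not charged to the space (\emph{link arrival}).

Jin \emph{et al.}~\cite{JKMV} gave an $O(t\log k)$-approximation for EC-SNDP in $\tilde O(kn^{1+1/t})$ space. Chekuri \emph{et al.}~\cite{CJMV} improved this and extended it to vertex connectivity. Their framework stores a fault-tolerant spanner and shows that it supports a cheap fractional solution. It then imports the size bounds for such spanners~\cite{BP,BDR} and an integrality-gap theorem for each problem~\cite{Jain,FJW,CV,Nutov}. In the link-arrival model they treat $k=1$ and $k=2$ separately, the latter by a long case analysis on the SPQR tree. We know of no other proofs of these results.

\begin{question}
Can the guarantees of~\cite{CJMV} be proved directly, without this machinery?
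\end{question}

\subsection{Results and Techniques}

They can. We keep the conventions of~\cite{CJMV}. Weights lie in $\{0,\dots,W\}$ with $W=n^{\mathrm{polylog}(n)}$, and $t=O(\log n)$ is a positive integer. Space is counted in words, the requirements are not charged to it, and the stored instance is solved exactly when the stream ends. Table~\ref{tab} compares the ratios. We do not revisit the lower bounds.

\begin{theorem}[The SNDP framework]\label{thm:sndp}
There is a deterministic single-pass algorithm whose approximation ratio is
\begin{enumerate}
\item[(a)] $2t\min\{k,\beta\}$ for VC-SNDP, where $\beta$ is the integrality gap of the cut LP;
\item[(b)] $2t$ for EC-SNDP, ELC-SNDP, $k$-VCSS, fully streaming $k$-VC-CAP, and VC-SNDP with $k\le2$.
\end{enumerate}
It uses $\tilde O(k^{1-1/t}n^{1+1/t})$ space for vertex and element connectivity, and $\tilde O(k^{\lfloor t/2\rfloor/t}n^{1+1/t}+kn)$ space for edge connectivity.
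\end{theorem}

As in~\cite{CJMV}, the exponent $\lfloor t/2\rfloor/t$ is $\frac12-\frac1{2t}$ for odd $t$ and $\frac12$ for even $t$.

\begin{theorem}[Link arrival]\label{thm:link}
Let $0<\eps\le1$. If the given graph has a $k$-clique, as it always does when $k\le2$, then link-arrival $k$-VC-CAP has a single-pass $(2k+1+\eps)$-approximation in $O(k^2n\eps^{-1}\log W)$ space.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llll}\toprule
{\bf Problem} & {\bf Ratio in~\cite{CJMV}} & {\bf Tool no longer needed} & {\bf Here}\\\midrule
VC-SNDP & $2tk$, $4t\beta$ & & $2tk$, $2t\beta$\\
EC-SNDP & $8t$ & iterated rounding~\cite{Jain} & $2t$\\
ELC-SNDP; VC-SNDP, $k\le2$ & $8t$ & iterated rounding~\cite{FJW} & $2t$\\
$k$-VCSS, $k$-VC-CAP & $(16+\eps)t$, $n\gg k$ & LP gap bounds~\cite{CV,Nutov} & $2t$, all $n$\\\midrule
$1$-VC-CAP, link arrival & $3+\eps$ & & $3+\eps$\\
$2$-VC-CAP, link arrival & $7+\eps$ & SPQR trees & $5+\eps$\\\bottomrule
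\end{tabular}
\caption{Approximation ratios within the same space bounds.}\label{tab}
\end{table}

\paragraph{Techniques:}
As in~\cite{CJMV}, an edge $uv$ is discarded only if many short disjoint $uv$-paths are stored. Their analysis replaces all discarded edges of an optimal solution at once, which leaves a general SNDP instance to be rounded. We replace a single edge $uv$. Every cut that becomes violated then separates $u$ from $v$ and lacks exactly one edge. For the problems in (b) these cuts form a lattice, and a breadth-first argument repairs them all with fewer than $2t$ stored edges. The fractional form of the exchange gives both bounds in (a) in one paragraph.

For link arrival, we replace the global decomposition of the graph by $k$ disjoint paths from each vertex $v$ to a root. A $k$-cut between $v$ and the root takes one vertex from each path. The choice of links to store, the space bound and the ratio all follow from this fact.

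We use three textbook facts without proof: Menger's theorem, the Moore bound, and the cycle property of minimum spanning forests. In particular, we prove the spanner size bounds, which~\cite{CJMV} quotes. A reader willing to quote them may skip the proofs in Section~\ref{sec:spanner}.

\subsection{Related Work}

\paragraph{Offline Network Design:}
Lemma~\ref{lem:lattice} is the standard uncrossing of requirement functions~\cite{WGMV,JMVW}, specialized to one missing edge. The chain in Lemma~\ref{lem:int} is the usual dual solution for covering a lattice of cuts, as in Frank's work~\cite{Frank}. Lemma~\ref{lem:attach}(b) is the observation by which Cheriyan and Thurimella~\cite{CT} find \emph{shredders}, the minimum vertex cuts that leave at least three components. Lemma~\ref{lem:forests} is a relative of the known linear bounds on the number of shredders~\cite{Jordan,LN}. Recent work on vertex-connectivity augmentation treats the offline~\cite{BN} and online~\cite{LMT} settings.

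\paragraph{Fault-Tolerant Spanners:}
The test in Algorithm~\ref{alg:sndp} is due to Dinitz and Robelle~\cite{DR}, and the proof of Lemma~\ref{lem:vspace} to Bodwin and Patel~\cite{BP}. Lemma~\ref{lem:espace} is due to Bodwin, Dinitz and Robelle~\cite{BDR}. We keep their plan of counting alternating paths, and their upper bound on the count. We replace their lower bound by a short marking argument, of a kind familiar from the study of monotone paths in edge-ordered graphs.

\paragraph{Streaming Network Design:}
Spreading a missing edge fractionally over disjoint spanner paths is an idea of~\cite{CJMV}. So is pairing farthest-reaching links with minimum spanning forests. Farthest-reaching links were used earlier in~\cite{JKMV}, following~\cite{KT}.

\section{Preliminaries}\label{sec:prelim}

We treat the three kinds of connectivity together. Some vertices are \emph{reliable}, and paths count as disjoint if they share no edge and no unreliable inner vertex. In EC-SNDP all vertices are reliable, and in VC-SNDP none is. In ELC-SNDP the reliable set is given and contains every \emph{terminal}, that is, every vertex with a positive requirement.

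A \emph{cut} is a labelling $\pi:V\to\{-1,0,1\}$ that is nonzero on reliable vertices. (This is a biset with boundary $\pi^{-1}(0)$.) A pair $ab$ \emph{crosses} $\pi$ if $\pi(a)\pi(b)=-1$. Let $r(\pi)$ be the largest requirement of a crossing pair, or $0$ if there is none. For $x\in[0,1]^E$ put
\[
c_x(\pi)=|\pi^{-1}(0)|+\sum_{e\in E\text{ crossing }\pi}x_e .
\]
The cut is \emph{violated} if $c_x(\pi)<r(\pi)$, and $x$ is \emph{feasible} if no cut is violated. We identify edge sets with their indicator vectors. By Menger's theorem, an edge set is feasible in this sense exactly when it meets all requirements. The \emph{cut LP} minimizes $w(x)=\sum_e w(e)x_e$ over feasible $x$. Its gap $\beta$ is taken over any class of instances that contains the input and is closed under deleting edges.

\subsection{The Stored Subgraph}\label{sec:spanner}

Set $\ell=2t-1$, $p=4tk$, $f=p\ell$ and $\delta=1/(4t-2)$. These values give
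\begin{equation}\label{eq:par}
(1+\delta)\,\ell\cdot\frac{p}{p-k+1}\le\frac{4t-1}{2}\cdot\frac{4t}{4t-1}=2t .
\end{equation}
The \emph{weight classes} are $\{0\}$ and the intervals $[(1+\delta)^j,(1+\delta)^{j+1})$. A path is \emph{short} if it has at most $\ell$ edges.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The streaming algorithm for SNDP.}\label{alg:sndp}
\For{each edge $e=uv$ of the stream, with weight class $j$}{
greedily pick internally vertex-disjoint (for EC-SNDP, edge-disjoint) short $uv$-paths in the set $H_j$ of stored edges of class $j$, until there are $p$ or no more can be added\;
\lIf{fewer than $p$ were picked}{add $e$ to $H_j$}
}
\Return a cheapest feasible subset of $H=\bigcup_jH_j$, found by exhaustive search\;
\end{algorithm}

For $e\in H_j$, let $B_e$ be the set of inner vertices (for EC-SNDP, of edges) of the paths picked for $e$. Order the edges by arrival. Then $|B_e|\le f$, and
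\begin{equation}\label{eq:block}
\text{every short path of earlier edges of $H_j$ between the ends of $e$ meets $B_e$.}
\end{equation}
There are $O(t\log W)$ classes, $f=O(t^2k)$, and the exhaustive search needs only linear space. So the next two lemmas give the space bounds in Theorem~\ref{thm:sndp}.

\begin{lemma}\label{lem:vspace}
In the vertex-disjoint version, $|H_j|=O(f^{1-1/t}n^{1+1/t})$.
\end{lemma}
\begin{proof}
If $n<2f$, this follows from $|H_j|\le n^2$. Otherwise sample each vertex independently with probability $\theta=1/(2f)$, and let $s$ be the size of the sample. Keep $e$ if both its ends are sampled and no vertex of $B_e$ is. This has probability at least $\theta^2/2$. No cycle of length at most $2t$ is kept, by \eqref{eq:block} applied to its latest edge. The Moore bound says that an $s$-vertex graph with no such cycle has at most $2s^{1+1/t}$ edges. Since $\mathbb E[s^2]\le2(\theta n)^2$, Jensen's inequality gives $\theta^2|H_j|/2\le4(\theta n)^{1+1/t}$.
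\end{proof}

\begin{lemma}\label{lem:espace}
In the edge-disjoint version, $|H_j|=O(t^2f^{h/t}n^{1+1/t}+t^2fn)$, where $h=\lfloor t/2\rfloor$.
\end{lemma}
\begin{proof}
Edges $e,g$ \emph{conflict} if $g\in B_e$ or $e\in B_g$. The set $E_t$ of edges with at most $4f$ conflicts contains at least half of $H_j$. A walk in $E_t$ is \emph{clean} if its edges are distinct and no two conflict. A clean walk $e_1,\dots,e_t$ is \emph{alternating} if each even-indexed edge is later than its neighbors on the walk. Let $D=\lfloor n^{1/t}(5t^2f)^{h/t}\rfloor+5tf$. It suffices to show that $|E_t|<2tDn$, so suppose not.

\emph{There are at least $nD^t$ alternating walks.} For $i=t-1,\dots,1$, let every vertex mark its $2D$ latest incident edges in $E_{i+1}$ if $i$ is odd, and its $2D$ earliest if $i$ is even (all of them, if it has fewer). Let $E_i$ be the set of unmarked edges of $E_{i+1}$. Then $|E_1|\ge2Dn$. Start with any $e_1\in E_1$. When the walk enters a vertex by $e_i\in E_i$ with $i<t$, that vertex has marked $2D$ edges of $E_{i+1}$. They are all later than $e_i$ if $i$ is odd, and all earlier if $i$ is even. At most $t(4f+1)\le D$ of them equal or conflict with an edge already used, which leaves $D$ choices for $e_{i+1}$.

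\emph{There are at most $n^2(5t^2f)^h$ alternating walks.} Fix vertices $a,b$, and consider the nonempty clean $ab$-walks with at most $t$ edges. Let $P_0$ be one whose latest edge is as early as possible. Suppose another such walk $P$ has a different latest edge $e$. Then $(P-e)\cup P_0$ contains a short path of earlier edges between the ends of $e$. This path meets $B_e$ and $P$ does not, so $e$ conflicts with an edge of $P_0$. Hence, given $a$ and $b$, there are at most $4tf+1\le5tf$ candidates for the latest edge.

To describe an alternating walk, name its two ends and proceed recursively. A one-edge segment is determined by its ends. In a longer segment the latest edge has even index. Name this edge ($5tf$ ways), name its index and direction ($2h\le t$ ways), and recurse on the segments before and after it. Each such step uses a new even index, so there are at most $h$ steps.

The two counts give $D^t\le n(5t^2f)^h$, contrary to the choice of $D$.
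\end{proof}

\section{Analysis of the Framework by Single Exchanges}\label{sec:exchange}

Fix a discarded edge $e=uv$. We call the $p$ paths picked for it its \emph{detours}. They lie in $H$, and each of their edges weighs at most $(1+\delta)w(e)$. Both exchanges below rest on one observation.

\begin{observation}\label{obs}
If $e$ crosses $\pi$ and $c_x(\pi)<k$, then all but at most $k-1$ detours contain an edge $g$ that crosses $\pi$ and has $x_g<1$.
\end{observation}
\begin{proof}
A detour with no such edge contains a vertex labelled $0$ or a crossing edge with $x_g=1$. The detours are disjoint, so each of these contributes a separate unit to $c_x(\pi)$.
\end{proof}

\subsection{Vertex Connectivity: A Fractional Exchange}

\begin{lemma}\label{lem:frac}
Let $x$ be feasible and $k\le m\le p$. Obtain $x'$ by setting $x'_e=0$ and adding $x_e/(m-k+1)$ to every edge of $m$ detours, truncating at $1$. Then $x'$ is feasible.
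\end{lemma}
\begin{proof}
A cut $\pi$ violated by $x'$ must be crossed by $e$, and $c_{x'}(\pi)<k$. By Observation~\ref{obs}, at least $m-k+1$ crossing edges of the $m$ detours have $x'_g<1$. These received the full increment, so $c_{x'}(\pi)\ge c_x(\pi)\ge r(\pi)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sndp}(a)]
Start from an optimal solution $\opt$ and apply the lemma to each of its discarded edges in turn. The result is feasible, is supported on $H$, and weighs at most $(1+\delta)\ell\frac{m}{m-k+1}\,w(\opt)$. For $m=k$ it is integral and weighs at most $2tk\,w(\opt)$. For $m=p$ it weighs at most $2t\,w(\opt)$ by \eqref{eq:par}, so $H$ contains an integral solution of weight at most $2t\beta\,w(\opt)$.
\end{proof}

\subsection{EC-SNDP, ELC-SNDP and $k$-VCSS: An Integral Exchange}

Let $F$ be a feasible edge set containing $e=uv$. In the next two lemmas we assume that
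\begin{equation}\label{eq:hyp}
\text{all terminals are reliable,\quad or\quad $r(uv)=k$.}
\end{equation}
Write $c=c_{F-e}$. Since $F$ is feasible, $r(\pi)-c(\pi)\le1$ for every cut, with equality only if $e$ crosses $\pi$. Let $\cD$ be the set of cuts violated by $F-e$ that have $\pi(u)=1$ and $\pi(v)=-1$. Up to sign, these are all the violated cuts. We write $\wedge$ and $\vee$ for pointwise minimum and maximum.

\begin{lemma}\label{lem:lattice}
If $\pi,\sigma\in\cD$, then $\pi\wedge\sigma\in\cD$ and $\pi\vee\sigma\in\cD$.
\end{lemma}
\begin{proof}
Call the four cuts $(\pm\pi)\wedge(\pm\sigma)$ \emph{corners}, and call two corners \emph{opposite} if they differ in both signs. The function $c$ is invariant under negation. It is also submodular, since its vertex term is modular and each edge $ab$ contributes $\max\{0,|\pi(a)-\pi(b)|-1\}$, a convex function of the difference of two labels. Hence $c(\alpha)+c(\alpha')\le c(\pi)+c(\sigma)$ for opposite corners $\alpha,\alpha'$.

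We claim that some opposite pair has $r(\alpha)+r(\alpha')\ge r(\pi)+r(\sigma)$. If $r(uv)=k$, take $\pi\wedge\sigma$ and its opposite, both of which $uv$ crosses. Otherwise no terminal is labelled $0$. So each terminal \emph{lies in} one corner, which labels it $1$, while the other three label it $-1$. Say $r(\pi)\ge r(\sigma)$. Two terminals attaining $r(\pi)$ lie in two corners of requirement at least $r(\pi)$. If these are opposite, we are done. If not, they are the two corners with one sign of $\sigma$. A terminal of a pair attaining $r(\sigma)$ lies in a corner with the other sign. That corner has requirement at least $r(\sigma)$ and is opposite to one of the first two. This proves the claim.

On this pair the values of $r-c$ sum to at least $2$, so both corners are violated and crossed by $e$. But $\pi\wedge(-\sigma)$ labels both $u$ and $v$ with $-1$. The pair is therefore $\pi\wedge\sigma$ and $(-\pi)\wedge(-\sigma)=-(\pi\vee\sigma)$.
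\end{proof}

\begin{lemma}\label{lem:int}
There is a set $R\subseteq H$ with $w(R)\le2t\,w(e)$ such that $(F-e)\cup R$ is feasible.
\end{lemma}
\begin{proof}
Let $N$ be the set of detour edges outside $F$. By Observation~\ref{obs}, every cut in $\cD$ is crossed by at least $p-k+1$ edges of $N$. Let $s$ be the least size of a subset of $N$ that crosses every cut in $\cD$. Adding such a subset to $F-e$ restores feasibility, so by \eqref{eq:par} it suffices to show that $s(p-k+1)\le p\ell$.

For $J\subseteq N$ with $|J|<s$, let $\pi_J$ be the pointwise minimum of the cuts in $\cD$ that no edge of $J$ crosses. Put $\sigma_i=\bigvee_{|J|\le i}\pi_J$ for $0\le i<s$. By Lemma~\ref{lem:lattice}, the cuts $\sigma_0\le\dots\le\sigma_{s-1}$ all belong to $\cD$.

Let $i<j<s$, and suppose $ab\in N$ crosses $\sigma_i$ with $\sigma_i(a)=1$. Then $\pi_J(a)=1$ for some $J$ with $|J|\le i$. A cut in $\cD$ not crossed by $J+ab$ labels $a$ with $1$, so it cannot label $b$ with $-1$. Thus $\sigma_j(a)=1$ and $\sigma_j(b)\ge\pi_{J+ab}(b)\ge0$, and $ab$ does not cross $\sigma_j$. Each edge of $N$ therefore crosses $\sigma_i$ for at most one $i$, which gives $s(p-k+1)\le|N|\le p\ell$.
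\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sndp}(b)]
Apply Lemma~\ref{lem:int} to each discarded edge of $\opt$ in turn. Only stored edges are added, so we end with a feasible subset of $H$ of weight at most $2t\,w(\opt)$. Hypothesis \eqref{eq:hyp} holds for EC-SNDP, ELC-SNDP and $k$-VCSS. It also holds for $k$-VC-CAP, which is $(k+1)$-VCSS with weight $0$ on the free edges.

VC-SNDP with $k=1$ is EC-SNDP, so let $k=2$. If $e$ lies on a cycle of $F$, raise $r(uv)$ to $2$ for this one exchange. Then $F$ is still feasible and \eqref{eq:hyp} holds. If $e$ is a bridge of $F$, then every pair of requirement $2$ lies on a cycle that avoids $e$, so any one detour can replace $e$.
\end{proof}

\begin{remark}
Using $2t$ in place of $t$ gives a $4t$-approximation for EC-SNDP in $\tilde O(n^{1+1/t}+kn)$ space, because $k^{1/2}n^{1+1/(2t)}$ is the geometric mean of $n^{1+1/t}$ and $kn$. This answers Question~2 of~\cite{CJMV}. The same substitution applies to their bound and gives ratio $16t$.
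\end{remark}

\section{Augmentation in the Link-Arrival Model}\label{sec:link}

We now prove Theorem~\ref{thm:link}. Here $G=(V,E)$ is the given $k$-connected graph, $n\ge k+2$, and $Q$ is a $k$-clique of $G$. A link set $F$ is feasible if $(G+F)-X$ is connected for every $k$-set $X\subseteq V$.

Since $Q$ is a clique, at most one component of $G-X$ meets $Q$. We call it the \emph{root component} of $X$, and we call the others \emph{side components}. Form $G^+$ by adding a vertex $z$ adjacent to all of $Q$. The component of $z$ in $G^+-X$ consists of $z$ and the root component, if there is one.

For each $v\in V\setminus Q$, Menger's theorem gives $k$ internally disjoint paths $P^v_1,\dots,P^v_k$ from $v$ to $z$ in $G^+$. Fix them, and let $U_v$ be the set of their vertices. A \emph{$v$-attachment} of $u$ is the last vertex of a path in $G^+$ that starts at $u$ and meets $U_v$ exactly in its last vertex. A vertex of $U_v$ is thus its own only $v$-attachment.

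\begin{lemma}\label{lem:attach}
Let $v$ lie in a side component of $X$. Then $X$ consists of one inner vertex $x_i$ of each $P^v_i$. Moreover:
\begin{enumerate}
\item[(a)] A vertex $u\in V$ lies in the root component if and only if, for some $i$, it has a $v$-attachment after $x_i$ on $P^v_i$.
\item[(b)] Every side component $A$ with $v\notin A$ is a component of $G^+-U_v$, and its set of neighbors is $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $k$ vertices of $X$ separate $v$ from $z$, so each path contains exactly one of them. In $G^+-X$, the part of $P^v_i$ before $x_i$ lies in the component of $v$, and the part after $x_i$ lies in the component of $z$.

(a) A path that leads from $u$ to an attachment after $x_i$ avoids $X\subseteq U_v$, so $u$ is in the component of $z$. Conversely, on a path from $u$ to $z$ that avoids $X$, the first vertex in $U_v$ is an attachment in the component of $z$. It therefore lies after some $x_i$.

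(b) By the first paragraph, $A$ misses $U_v$. Its neighbors lie in $X\subseteq U_v$ and separate it from $v$ in $G$, so there are at least $k$ of them.
\end{proof}

A link has \emph{type} $X$ if its ends lie in two different side components of $X$. A link $vu$ has at most one type, because by (b) the type is the set of neighbors of the component of $u$ in $G^+-U_v$.

\subsection{The Streaming Algorithm}

We use the weight classes of Section~\ref{sec:spanner}, now with $\delta=\eps/(2k)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The streaming algorithm for link-arrival $k$-VC-CAP.}\label{alg:link}
\For{each $v\in V\setminus Q$, each $i\le k$ and each weight class $j$}{
maintain a link $L(v,i,j)=vu$ of class $j$ for which $u$ has a $v$-attachment as far along $P^v_i$ as possible, if there is one\;
}
\For{each type $X$ that occurs}{
maintain a minimum spanning forest $T_X$ of the links of type $X$, with each side component of $X$ contracted to a node\;
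}
\Return a cheapest feasible set of stored links, found by exhaustive search\;
\end{algorithm}

A forest is updated by inserting the new link and deleting a heaviest link of any cycle that forms. Paths, attachments and components are not stored. They are recomputed from $G$ when needed, by fixed deterministic routines that use $O(n)$ words. There are $O(kn\delta^{-1}\log W)$ links $L(v,i,j)$, so the next lemma completes the space bound.

\begin{lemma}\label{lem:forests}
$\sum_X|T_X|\le n$.
\end{lemma}
\begin{proof}
Order $V$, and call the least vertex of a component its \emph{leader}. Let $X$ charge the leaders of all its side components except the least of these leaders. Then $X$ charges at least $|T_X|$ vertices.

Suppose that $v$ is charged by two sets $X\ne Y$. By Lemma~\ref{lem:attach} and symmetry, we may assume that on some $P^v_i$ the vertex $x_i$ of $X$ comes strictly before the vertex of $Y$. So $x_i$ lies in the component $B$ of $v$ in $G-Y$. Since $X$ charges $v$, another side component $A$ of $X$ contains a vertex less than $v$. By Lemma~\ref{lem:attach}(b), $A$ misses $Y\subseteq U_v$ and is adjacent to $x_i$. Hence $A\subseteq B$, and $v$ is not the leader of $B$, a contradiction.
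\end{proof}

\subsection{Bounding the Approximation Ratio}

\begin{lemma}\label{lem:ratio}
The stored links include a feasible set of weight at most $(2k+1+\eps)\,w(\opt)$.
\end{lemma}
\begin{proof}
For each link of $\opt$, with class $j$, and each of its ends $v\notin Q$, select those of the links $L(v,1,j),\dots,L(v,k,j)$ that exist. The selected set $S$ weighs at most $2k(1+\delta)w(\opt)=(2k+\eps)w(\opt)$.

Fix a $k$-set $X$, and let $O_X$ be the set of links of $\opt$ of type $X$. Any other link of $\opt$ between two components of $G-X$ joins a vertex $v$ of a side component to the root component. By Lemma~\ref{lem:attach}(a), one of the links $L(v,i,j)$ selected for it also joins $v$ to the root component. Since $(G+\opt)-X$ is connected, so is $(G+S+O_X)-X$.

Now delete the links of $O_X\setminus T_X$ one at a time. By the cycle property, the components that contain the ends of such a link are joined in $T_X$ by a path of links that are no heavier. If the deletion disconnects the graph, add a link of this path that reconnects it. This turns $O_X$ into a set $O'_X\subseteq T_X$ such that $w(O'_X)\le w(O_X)$ and $(G+S+O'_X)-X$ is connected.

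Hence $S\cup\bigcup_XO'_X$ is feasible. No link has two types, so $\sum_Xw(O'_X)\le w(\opt)$.
\end{proof}

Lemmas~\ref{lem:forests} and~\ref{lem:ratio} prove Theorem~\ref{thm:link}.

\end{document}
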